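\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Riesz rearrangement in complex hyperbolic space]{A Riesz rearrangement inequality for short range kernels in complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Riesz rearrangement problem in complex hyperbolic space, which has no reflections in hypersurfaces. We show that concentric geodesic balls maximize the interaction energy of two sets of given volumes for every nonincreasing kernel of short range. The admissible range stays bounded below as the volumes grow.
\end{abstract}
\maketitle

\section{Introduction}
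Let $M$ be a two-point homogeneous space and let $k:(0,\infty)\to[0,\infty)$ be nonincreasing. The interaction energy of two sets $A,B\subset M$ of finite volume is
\[
E_k(A,B)=\int_A\int_B k(d(x,y))\,dy\,dx .
\]
Let $A^*$ and $B^*$ be concentric geodesic balls with the volumes of $A$ and $B$. The Riesz rearrangement problem asks whether
\begin{equation}\label{riesz}
E_k(A,B)\le E_k(A^*,B^*).
\end{equation}
Every $k$ is a superposition of kernels $1_{(0,t)}$, so the question is whether balls have the most pairs of points at distance less than $t$.

In Euclidean space, \eqref{riesz} goes back to Riesz \cite{Ri} in 1930 and Sobolev \cite{So} in 1938, and its equality cases were determined by Burchard \cite{Bu}. In 1976, Baernstein and Taylor proved it on the sphere by two-point symmetrization \cite{BT}. The same method works in real hyperbolic space (see \cite{Ba,BS}). Burchard has asked how the Riesz--Sobolev inequality can be extended to spheres and to more general homogeneous spaces \cite[Section 1]{Pr}. Two-point symmetrization needs reflections in hypersurfaces, and a two-point homogeneous space of nonconstant curvature has none.

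In complex hyperbolic space, even the limit $t\to0$ of \eqref{riesz}, which is the isoperimetric inequality, was open for a long time. Silini proved the local stability of geodesic spheres \cite{Si}, and Kalaj recently proved the isoperimetric inequality itself, known as the Gromov--Ros conjecture \cite{Ka}. By the classical parabolic comparison method \cite{Bn}, Kalaj's theorem gives \eqref{riesz} for superpositions of heat kernels. No nonzero kernel of bounded support is of this form.

In this paper we prove \eqref{riesz} in complex hyperbolic space for all kernels of short range. We write $V(r)$ for the volume of a ball of radius $r$.

\begin{theorem}\label{main}
For every $n\ge2$ there is $\rho>0$ with the following property. Let $A,B\subset\mathbb{C}H^n$ be measurable sets of volumes $V(R)$ and $V(S)$, where $0<R\le S$. Then \eqref{riesz} holds for every nonincreasing kernel $k$ which vanishes on $(\rho\tanh S,\infty)$. If $E_k(A^*,B^*)<\infty$ and $k$ is positive somewhere on $(S-R,\infty)$, then equality holds if and only if $A$ and $B$ are concentric balls up to null sets.
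\end{theorem}

This solves the nonlocal isoperimetric problem for such kernels. They need not be integrable at the origin.

\begin{corollary}\label{per}
Let $k\not\equiv0$ be nonincreasing and vanish on $(\rho\tanh R,\infty)$. Among subsets of $\mathbb{C}H^n$ of volume $V(R)$, balls minimize the nonlocal perimeter $\int_A\int_{A^c}k(d(x,y))\,dy\,dx$. If the minimum is finite, they are the only minimizers up to null sets.
\end{corollary}

We do not remove the restriction on the range. For arbitrary nonincreasing kernels the problem remains open.

In Section \ref{s2}, we collect facts about $\mathbb{C}H^n$ and about the function $w(x,t)=|B\cap B_t(x)|$. Besides Darboux's equation, $w$ satisfies a conservation law which comes from the K\"ahler structure.

Section \ref{s3} contains the proof. In the spirit of Baernstein's star function \cite{Ba}, we compare $\int(w-\lambda)_+$ with its value for a ball by a maximum principle. The main difficulty is that a ball cuts a geodesic sphere in a cap which is not round (Section \ref{s31}). The conservation law compensates for this up to a quadratic error. In Section \ref{s32}, we bound the error by the isoperimetric deficit, uniformly in the volume. Estimates of this kind were proved by Fusco and Julin in Euclidean space \cite{FJ} and by B\"ogelein, Duzaar and Scheven in real hyperbolic space \cite{BDS}. In Section \ref{s33}, we obtain a degenerate elliptic inequality and construct a barrier which confines the argument to small $t$.

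\section{Background}\label{s2}
From now on $M=\mathbb{C}H^n$ has sectional curvature in $[-4,-1]$, and $m=2n\ge4$. The constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $n$. Unit spheres carry their invariant probability measures.

\subsection{Complex hyperbolic space and isoperimetric inequalities}
See \cite{Go} for the geometry of $M$. The volume of a ball is $V(r)=\mathrm{const}\cdot\sinh^mr$. The area and the mean curvature of its boundary are
\[
\omega=V'=mV\coth r,\qquad h=\omega'/\omega=(m-1)\coth r+\tanh r .
\]
In polar coordinates $(r,\theta)$ about a point $o$, the metric is
\[
dr^2+\sinh^2r\,g_H+\sinh^2r\cosh^2r\,g_V ,
\]
where $g_V$ and $g_H$ are the parts of the round metric along the Hopf fibers and orthogonal to them. Accordingly, a vector $\nu$ has components $\nu_r,\nu_H,\nu_V$. If $e,\theta\in T_xM$ are unit vectors with Hermitian product $z=\langle\theta,e\rangle_{\mathbb C}$, then
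\begin{equation}\label{cos}
\cosh d(\exp_xRe,\exp_xt\theta)=|\cosh R\cosh t-z\sinh R\sinh t| .
\end{equation}

Let $\Pi_\theta$ be the orthogonal projection onto $(\mathbb{C}\theta)^\perp$. The Hessian of $r$ has eigenvalues $0$, $2\coth2r$, $\coth r$ on $\nabla r$, $J\nabla r$, $(\mathbb{C}\nabla r)^\perp$. Since $J$ is parallel, it follows that
\begin{equation}\label{divPi}
\dv\Pi_{\nabla r}=-(m-2)\coth r\,\nabla r .
\end{equation}
Put $W=W_o=\tanh r\,\nabla r$. The corresponding eigenvalues of $\nabla W$ are $1-\tanh^2r$, $1+\tanh^2r$ and $1$. Hence \emph{the trace of $\nabla W$ over any complex subspace equals the real dimension of that subspace}. In particular, $\dv W=m$.

Let $P$ denote the perimeter and define $I$ by $I(V(r))=\omega(r)$. Then $I'(V(r))=h(r)$, so $I$ is concave.

\begin{proposition}[Kalaj \cite{Ka}]\label{iso}
Every set $A\subset M$ of finite volume and perimeter satisfies $\delta(A):=P(A)-I(|A|)\ge0$. Equality holds only for balls, up to null sets.
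\end{proposition}

We also use the sub-Riemannian isoperimetric inequality on $\mathbb{S}^{m-1}$, whose homogeneous dimension is $m$:
\begin{equation}\label{subiso}
|E|^{1-1/m}\lesssim\int|\nabla_H1_E|\,d\theta\qquad\text{if }E\subset\mathbb{S}^{m-1}\text{ and }|E|\le\tfrac12 .
\end{equation}
It follows from the relative isoperimetric inequality in Carnot--Carath\'eodory balls \cite{FLW} by a finite covering.

\subsection{Integrals over balls}
For $f\in C_c^\infty(M)$ with $0\le f\le1$, define
\[
w(x,t)=\int_{B_t(x)}f,\qquad T(x,t)=\omega(t)\int f(\exp_xt\theta)\,\Pi_\theta\,d\theta,
\]
\[
U(\lambda,t)=\int_M(w(x,t)-\lambda)_+\,dx .
\]
Then $w_t=\omega(t)\int f(\exp_xt\theta)\,d\theta$ and $\nabla w=\omega(t)\int f(\exp_xt\theta)\,\theta\,d\theta$. Darboux's equation \cite[Chapter II]{He} takes the form
\begin{equation}\label{darboux}
\Delta w=w_{tt}-h(t)w_t .
\end{equation}

\begin{lemma}\label{cons}
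For every choice of $o$,
\begin{equation}\label{divT}
\dv(TW)=(m-2)\big(w_t+\coth t\,\langle\nabla w,W\rangle\big).
\end{equation}
Let $\lambda>0$ be a regular value of $w(\cdot,t)$, and let $\nu$ be the outer unit normal of $A=\{w(\cdot,t)>\lambda\}$. Then $U$ is smooth near $(\lambda,t)$, $U_\lambda=-|A|$, and for all $\alpha,\tau\in\mathbb R$,
\begin{gather}
\alpha^2U_{\lambda\lambda}+2\alpha\tau U_{\lambda t}+\tau^2(U_{tt}-h(t)U_t)
=\int_{\partial A}\Big(\frac{(\tau w_t-\alpha)^2}{|\nabla w|}-\tau^2|\nabla w|\Big),\label{hess}\\
\int_{\partial A}\langle TW,\nu\rangle=(m-2)(U_t-m\coth t\,U).\label{mink}
\end{gather}
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(0,\infty)$ we have $\int\chi(t)T\,dt=\int\chi(r)\Pi_{\nabla r}f(y)\,dy$, where $r=d(x,y)$. Take the divergence in $x$. By \eqref{divPi} and $\Pi_{\nabla r}\nabla r=0$, we get $\dv T=(m-2)\coth t\,\nabla w$. The trace property of $\nabla W$ gives $\langle T,\nabla W\rangle=(m-2)w_t$, and \eqref{divT} follows. Integrating it over $A$ gives \eqref{mink}, because $\int_Aw_t=U_t$ and $\int_A\langle\nabla w,W\rangle=-mU$. Finally,
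\[
U_{\lambda\lambda}=\int_{\partial A}\frac1{|\nabla w|},\quad
U_{\lambda t}=-\int_{\partial A}\frac{w_t}{|\nabla w|},\quad
U_{tt}=\int_{\partial A}\frac{w_t^2}{|\nabla w|}+\int_Aw_{tt},
\]
and $\int_Aw_{tt}=h(t)U_t-\int_{\partial A}|\nabla w|$ by \eqref{darboux}. This proves \eqref{hess}.
\end{proof}

\section{Main proof}\label{s3}
Fix $S>0$. We treat $R$ as a variable and work in the triangle
\[
\mathcal D=\{(R,t):|R-S|<t<\rho_0\tanh S\}.
\]
The number $\rho_0\le1/10$ will be decreased finitely many times, depending only on $n$. In $\mathcal D$ we have $t<R$ and $\coth R\le2\coth S$.

\subsection{The concentric configuration}\label{s31}
Let $\bar w$ and $\bar U$ be the functions $w$ and $U$ for the indicator function of a ball of radius $S$. We regard $\bar w$ as a function of $t$ and of the distance $R$ from the center. It equals $V(t)$ for $R\le S-t$ and vanishes for $R\ge S+t$. It is smooth in $\mathcal D$, where the two spheres meet transversally.

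Let $e\in T_xM$ point to the center and put $z=\langle\theta,e\rangle_{\mathbb C}$. By \eqref{cos}, the point $\exp_xt\theta$ lies in the ball exactly when $\theta$ lies in the cap $\mathcal C=\{\ell>0\}$, where
\[
\ell(\theta)=\re z-c+\mu(1-|z|^2),
\]
\[
c=\frac{\cosh2R\cosh2t-\cosh2S}{\sinh2R\sinh2t},\qquad \mu=\frac{\tanh R\tanh t}2 .
\]
We have $|c|<1$ in $\mathcal D$, and $c=\pm1$ on $R=S\pm t$. Define
\[
g=\omega(t)\!\int_{\mathcal C}\re z\,d\theta,\qquad
N=\omega(t)|\mathcal C|,\qquad
T_0=\omega(t)\!\int_{\mathcal C}(1-|z|^2)\,d\theta ,
\]
so that $g=-\bar w_R$ and $N=\bar w_t$. Approximating the ball by smooth radial functions, we see that \eqref{darboux}--\eqref{mink} hold for $\bar w$ and $\bar U$ in $\mathcal D$. In particular,
\begin{equation}\label{model}
\begin{gathered}
\tanh R\,\partial_RT_0+mT_0=(m-2)(N-g\coth t\tanh R),\\
g_R-cN_R+\mu\,\partial_RT_0=0 .
\end{gathered}
\end{equation}
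The first identity is \eqref{divT}. The second holds because $\ell$ vanishes on $\partial\mathcal C$.

\begin{lemma}\label{cap}
Let $(R,t)\in\mathcal D$. Then $g>0$. Let $e,\zeta\in\mathbb{C}^n$ with $|e|=1$ and $|\zeta|\le1$, and let $F:\mathbb{S}^{m-1}\to[0,1]$ satisfy $\int F\theta\,d\theta\in\mathbb{R}e$. Then
\begin{multline*}
\omega(t)\int F\Big(\re z-c+\frac{\tanh t}2\langle\Pi_\theta e,\zeta\rangle\Big)d\theta\\
\le g-cN+\frac{\tanh t}2T_0\langle\zeta,e\rangle+Ct^2(1-c^2)\,g\,|\zeta-e\tanh R|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Let $s=1$ if $c\ge0$ and $s=-1$ otherwise. Parametrize each meridian from $se$ by $x=1-s\re z\in[0,2]$. On it, $1-|z|^2=\beta x(2-x)$ with a constant $\beta\in[0,1]$, and $d\theta$ has density proportional to $(x(2-x))^{(m-3)/2}$. We have $s\ell=1-|c|$ at $x=0$, and $-s\,\partial_x\ell\in[\frac34,\frac54]$. So $\ell$ has exactly one zero $x_0$ on the meridian, and
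\[
\tfrac45(1-|c|)\le x_0\le\tfrac43(1-|c|).
\]
Since $\re z$ has mean zero, $g/\omega(t)$ is the integral of $1-x$ over $\{x<x_0\}$. Thus
\[
g\asymp\omega(t)(1-|c|)^{(m-1)/2}.
\]

Write $\theta=ze+\theta'$ and $\zeta'=\frac12\tanh t\,(\zeta-e\tanh R)$, so that $|\zeta'|\le t$. Put
\[
q=\langle\Pi_\theta e+s\theta',\zeta'\rangle=(1-|z|^2)\langle e,\zeta'\rangle+\langle(s-\bar z)\theta',\zeta'\rangle .
\]
As $\int F\theta'\,d\theta=0$, the left side of the lemma equals $\omega(t)\int F(\ell+q)\,d\theta$. Pointwise,
\[
F(\ell+q)\le1_{\mathcal C}(\ell+q)+|q|\,1_{\{|\ell|\le|q|\}} .
\]
The cap is invariant under $\theta'\mapsto-\theta'$, so the first term contributes the three main terms. For the second, note that $|q|\le3|\zeta'|x$. If $\rho_0$ is small, then $|\ell|\le|q|$ forces $|x-x_0|\lesssim|\zeta'|x_0$. Hence the second term contributes at most $C\omega(t)|\zeta'|^2(1-|c|)^{(m+1)/2}$, as required.
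\end{proof}

Since $g>0$, the relation $\lambda=\bar w(R,t)$ is a smooth change of variables on $\mathcal D$.

\subsection{A strong form of the isoperimetric inequality}\label{s32}
The next proposition controls the error in Lemma \ref{cap}.

\begin{proposition}\label{strong}
Let $A\subset M$ be a bounded smooth open set of volume $V(R)$, where $R>0$ is arbitrary. There is $o\in M$ such that
\[
\int_{\partial A}|W_o-\nu\tanh R|^2\lesssim\delta(A).
\]
\end{proposition}

If $P(A)\ge2\omega(R)$, the left side is at most $4P(A)\le8\delta(A)$. So we assume $P(A)\le2\omega(R)$ in this subsection. Let $o$ minimize $\int_Ad(o,x)\,dx$. In polar coordinates about $o$ we then have
\begin{equation}\label{median}
\int_A\theta\,dx=0 .
\end{equation}
Write $B_R=B_R(o)$, $a=V(R)$, $\delta=\delta(A)$, $\vartheta=\tanh r$, $\vartheta_0=\tanh R$, and
\[
X=\int_{\partial A}(1-\nu_r),\qquad Y=\int_{\partial A}(|\nu_H|^2+\nu_V^4),\qquad \|E\|=\int_E|h(r)-h(R)| .
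\]
Since $\int_{\partial A}\nu_r=\int_Ah$ and $h$ is decreasing, Proposition \ref{iso} gives
\begin{equation}\label{X}
X=\delta+\|A\triangle B_R\|\ge\|A\triangle B_R\| .
\end{equation}

Directly from the formula for $h$,
\begin{equation}\label{hest}
|h(r)-h(R)|\asymp\frac{|\vartheta-\vartheta_0|}{\vartheta\vartheta_0},\qquad |h'(r)|\asymp\frac1{\sinh^2r}.
\end{equation}
Since $I''(V(r))=h'/\omega$, the ratio $I''(v)/I''(a)$ lies between $(v/a)^{-1-1/m}$ and $(v/a)^{-1-2/m}$, up to constants. Put $\Lambda=a^2|I''(a)|$ and $\Psi(s)=s^2/(1+|s|)$. Integration gives, for all $v>0$,
\begin{gather}
I(a)+I'(a)(v-a)-I(v)\lesssim\Lambda\Psi(v/a-1),\label{I1}\\
|I'(v)-I'(a)|\gtrsim(\Lambda/a)\min\{|v/a-1|,1\}.\notag
\end{gather}
At least half of any set $Z\subset(0,\infty)$ of finite length lies at distance at least $|Z|/4$ from $a$. Therefore
\begin{equation}\label{I2}
\int_Z|I'(v)-I'(a)|\,dv\gtrsim\Lambda\Psi(|Z|/a).
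\end{equation}

\begin{lemma}\label{weights}
If $\chi\in C^2[0,1]$ and $\chi(\vartheta_0)=0$, then $\big|\int_{\partial A}\chi(\vartheta)\big|\lesssim\|\chi\|_{C^2}X$. Moreover, $\int_{\partial A}G^2\lesssim X$, where $G=|h(r)-h(R)|\sinh r_*$ and $r_*=\min\{r,R\}$.
\end{lemma}

\begin{proof}
Let $\phi(r)$ be bounded and Lipschitz, with $\phi(R)=0$. For any constant $K$, the divergence theorem gives
\[
\int_{\partial A}\phi=\int_{\partial A}\phi\,(1-\nu_r)+\int_M(1_A-1_{B_R})(\phi'+h\phi-K).
\]
By \eqref{X}, it suffices to bound $|\phi|$, and to bound $|\phi'+h\phi-K|$ by a multiple of $|h(r)-h(R)|$. For $\phi=\chi(\vartheta)$ this follows from \eqref{hest} with $K=\phi'(R)$. For $\phi=G^2$ take $K=0$. By \eqref{hest}, $G\lesssim e^{-r_*}$, and hence
\[
\frac{|\phi'+h\phi|}{|h(r)-h(R)|}=\sinh r_*\,|2G'+hG|\lesssim|h'|\sinh^2r_*+G\sinh r_*\coth r\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}\label{poincare}
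We have $X\lesssim\delta+Y$.
\end{lemma}

\begin{proof}
Let $v(\theta)=\int_0^\infty1_A(r,\theta)\,\omega(r)\,dr$, so that $\int v\,d\theta=a$. The last point where the ray $\theta$ leaves $A$ satisfies $V(r)\ge v(\theta)$. Projecting $\partial A$ radially, we get $\int_{\partial A}(\nu_r)_+\ge\int I(v)\,d\theta$. Since $1-\nu_r\le2(1-(\nu_r)_+)$, \eqref{I1} yields
\[
X\le2\delta+C\Lambda\int\Psi(v/a-1)\,d\theta .
\]
Let $\hat A$ be the union of the spheres about $o$ of which $A$ contains more than half. Put $E=A\triangle\hat A$ and $v_E(\theta)=\int1_E\,\omega\,dr$. Then $|v-|\hat A||\le v_E$, so $|v-a|\le v_E+\int v_E\,d\theta$. The function $\Psi$ is convex and $\Psi(2s)\le4\Psi(s)$. Applying \eqref{I2} on each ray, we obtain
\begin{equation}\label{XE}
X\lesssim\delta+\Lambda\int\Psi(v_E/a)\,d\theta\lesssim\delta+\|E\| .
\end{equation}

Let $\sigma(r)$ be the area of $E_r=E\cap\partial B_r$. It is at most $\omega(r)/2$ and at most the area of $A\cap\partial B_r$. The divergence theorem for $\nabla r$ on $A\setminus B_r$ therefore gives $\sigma\le P(A)\le2\omega(R)$. Let $p(r)$ and $p_H(r)$ be the perimeter and the horizontal perimeter of $E_r$ in $\partial B_r$. By the coarea formula, $p\,dr$ and $p_H\,dr$ are the images under $r$ of the measures on $\partial A$ with densities $(1-\nu_r^2)^{1/2}$ and $|\nu_H|$.

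Let $K\ge2$ be a large constant. Suppose first that $\vartheta>K\vartheta_0$. Then $\vartheta_0<1/2$, so $\sigma\lesssim\vartheta_0^{m-1}$. Thicken $E_r$ radially outward by $l=K\vartheta_0<\vartheta$. The resulting set has volume at least $l\sigma$ and perimeter at most $C(\sigma+lp)$. By Proposition \ref{iso},
\[
K^{1-1/m}\sigma\lesssim(l\sigma)^{1-1/m}\lesssim\sigma+lp .
\]
We fix $K=K(n)$ so large that this gives $\sigma\lesssim p\sinh R$. Suppose next that $\vartheta\le K\vartheta_0$. By \eqref{subiso},
\[
\sigma\lesssim(\sigma/\omega(r))^{1/m}\sinh r\;p_H\lesssim p_H\sinh r_* ,
\]
because $\sigma\le\omega(r)$ and $\sigma\sinh^mr/\omega(r)\asymp\sigma\vartheta\lesssim\sinh^mR$. Together,
\[
\|E\|\lesssim\int_{\partial A}G|\nu_H|+\int_{\partial A\cap\{\vartheta>K\vartheta_0\}}G|\nu_V| .
\]
In the last integral $G\asymp1$, by \eqref{hest}. Young's inequality and Lemma \ref{weights} give $\|E\|\lesssim\eta X+\eta^{-3}Y$ for all $\eta\in(0,1)$. We insert this in \eqref{XE} and take $\eta$ small.
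\end{proof}

We now stretch $A$ radially and average over the direction of the stretch. The median and the volume radius also appear in Kalaj's proof of Proposition \ref{iso}. The idea of centering and then summing second variations over the coordinate directions is taken from Frank and Lieb \cite{FL}.

\begin{lemma}\label{average}
There is $\varepsilon_0(n)>0$ such that $\varepsilon^2Y\lesssim\delta+\varepsilon^4X$ for $0<\varepsilon\le\varepsilon_0$.
\end{lemma}

\begin{proof}
For a unit vector $e\in T_oM$, consider the ball of radius $R$ centered at $\exp_o(\operatorname{artanh}(\varepsilon\vartheta_0)e)$. By \eqref{cos}, its boundary is $\sinh r=s_e(\theta)\sinh R$, where $s=s_e(\theta)$ solves
\[
s^2-1-2\varepsilon s\re z\sqrt{1+\vartheta_0^2(s^2-1)}+\varepsilon^2(1+\vartheta_0^2s^2|z|^2)=0
\]
with $z=\langle\theta,e\rangle_{\mathbb C}$. By the implicit function theorem, $s$ is smooth in $(\varepsilon,z,\vartheta_0)$ for $|\varepsilon|\le\varepsilon_0$, $|z|\le1$, $0\le\vartheta_0\le1$, and
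\[
\varphi:=\log s=\varepsilon\varphi_1+\varepsilon^2\varphi_2+O(\varepsilon^3),\qquad\varphi_1=\re z .
\]
Let $\Phi_e$ be the map which keeps $\theta$ and multiplies $\sinh r$ by $s_e(\theta)$. Its Jacobian is $s^m$, and it sends $B_R$ onto the ball above. Thus $\int s^m\,de=\int s^m\,d\theta=1$.

By \eqref{median},
\[
|\Phi_eA|-a=\int_M(1_A-1_{B_R})(s^m-1-m\varepsilon\varphi_1)=O(\varepsilon^2|A\triangle B_R|),
\]
and the left side has mean zero in $e$. By \eqref{I2} on each ray, Jensen's inequality and \eqref{X}, we have $|I''(a)|\,|A\triangle B_R|^2\lesssim X$. Proposition \ref{iso} and Taylor's formula now give
\begin{equation}\label{lower}
\int P(\Phi_eA)\,de\ge\int I(|\Phi_eA|)\,de\ge I(a)-C\varepsilon^4X .
\end{equation}

Put $b=1-\vartheta^2$ and $L=b+\vartheta^2s^2$. The map $\Phi_e$ multiplies $\cosh r$ by $\sqrt L$. Computing its cofactor matrix in polar coordinates, we find $P(\Phi_eA)=\int_{\partial A}j$, where
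\[
j=s^{m-1}\Big(L\nu_r^2+|\nu_H-\sqrt b\,\nu_r\nabla_H\varphi|^2+L^{-1}(\nu_V-b\nu_r\nabla_V\varphi)^2\Big)^{1/2}.
\]
Here the gradients are taken on the unit sphere. The average of $j$ over $e$ is even in $\varepsilon$, and even in each of $\nu_r,\nu_H,\nu_V$. So
\[
\int j\,de=1+\varepsilon^2j_2+\varepsilon^4j_4 ,
\]
where $j_4$ is smooth in $(\varepsilon,\vartheta_0,\vartheta,\nu)$ on a compact set which depends only on $n$.

The averages over $e$ of $\varphi_1^2$, $\varphi_1\nabla\varphi_1$ and $\nabla\varphi_1\otimes\nabla\varphi_1$ are $1/m$, $0$ and $\mathrm{Id}/m$. Since $\int s^m\,de=1$ for every $\theta$, the averages of $\varphi_2$ and $\nabla\varphi_2$ are $-1/2$ and $0$. Regard $j$ as a function of $\varphi$ and $y=\nabla\varphi$. Then $2mj_2$ is the value of $(\partial_\varphi^2-m\partial_\varphi+\Delta_y)j$ at the origin. With $(\alpha,\beta,\gamma)=(\nu_r^2,|\nu_H|^2,\nu_V^2)$ and $D=\vartheta^2(\alpha-\gamma)$, we compute
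\begin{align*}
(\partial_\varphi^2-m\partial_\varphi)j&=-(m-1)+mD-D^2+4\vartheta^4\gamma,\\
\Delta_yj&=b\alpha(m-2-\beta)+b^2\alpha(1-\gamma).
\end{align*}
Using $\alpha+\beta+\gamma=1$, we get
\[
2mj_2=-(m-2)(\beta+\gamma+\vartheta^2\gamma)-(1-D)^2+4\vartheta^4\gamma-b\alpha\beta+b^2\alpha(1-\gamma).
\]
This vanishes for $\nu=\nabla r$. Since $1-D\ge b+2\vartheta^2\gamma$ and $m\ge4$,
\[
2mj_2\le-2\beta-(2+2\vartheta^2-4\vartheta^4)\gamma-4\vartheta^4\gamma^2\le-2(\beta+\gamma^2).
\]

Let $\chi(\vartheta)$ be the value of $j_4$ at $\nu=\nabla r$. By evenness, $j_4\le\chi(\vartheta)+C(1-\nu_r^2)$. Since $\Phi_e$ preserves the area of $\partial B_R$, we have $\chi(\vartheta_0)=0$. Lemma \ref{weights} gives
\[
\int P(\Phi_eA)\,de\le P(A)-\frac{\varepsilon^2}mY+C\varepsilon^4X .
\]
Comparison with \eqref{lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
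Lemmas \ref{poincare} and \ref{average}, with a small $\varepsilon=\varepsilon(n)$, give $Y\lesssim\delta$ and then $X\lesssim\delta$. Since $|W-\vartheta_0\nu|^2=(\vartheta-\vartheta_0)^2+2\vartheta\vartheta_0(1-\nu_r)$, the claim follows from Lemma \ref{weights}.
\end{proof}

\subsection{The maximum principle and the proof of the theorem}\label{s33}
On $\mathcal D$ write $c=\sin\psi$ with $|\psi|<\pi/2$, and put
\[
\kappa=\cos\frac\psi2,\qquad\tau=\sin\frac\psi2,\qquad\xi=\kappa\,\partial_R+\tau\,\partial_t .
\]
Thus $2\kappa\tau=c$ and $2\kappa^2-1=\cos\psi$. We want to show that
\[
u(R,t)=\frac{(U-\bar U)(\bar w(R,t),t)}{V(t)}
\]
is nonpositive when $f=1_B$, $|B|=V(S)$ and $t/\tanh S$ is small.

\subsubsection{The differential inequality}
For a constant $C_1$ define
\begin{align*}
\mathcal L\phi={}&\kappa^2\phi_{RR}+2\kappa\tau\phi_{Rt}+\tau^2\phi_{tt}+2m\tau\coth t\;\xi\phi\\
&-\big(\tau^2h(t)+(n-1)\tanh t\big)\phi_t+C_1\coth S\,|\phi_R| .
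\end{align*}
This operator is subadditive and positively homogeneous.

\begin{proposition}\label{pde}
There is $C_1=C_1(n)$ with the following property. Let $f\in C_c^\infty(M)$ with $0\le f\le1$, and let $(R,t)\in\mathcal D$. Suppose that $\lambda=\bar w(R,t)$ is a regular value of $w(\cdot,t)$, and put $A=\{w(\cdot,t)>\lambda\}$. Then
\[
\mathcal Lu(R,t)\ge\frac{g\cos\psi}{2V(t)}\,\delta(A).
\]
\end{proposition}

\begin{proof}
Put $\alpha=\xi\bar w=\tau N-\kappa g$. In the variables $(\lambda,t)$ define
\begin{align*}
\mathcal L_0\phi={}&\alpha^2\phi_{\lambda\lambda}+2\alpha\tau\phi_{\lambda t}+\tau^2(\phi_{tt}-h(t)\phi_t)\\
&-\frac{\tanh t}2\Big((m-2)(\phi_t-m\coth t\,\phi)+mT_0\phi_\lambda\Big).
\end{align*}
Since $y^2/|\nabla w|\ge2\kappa y-\kappa^2|\nabla w|$ for all real $y$, the integrand in \eqref{hess} is at least
\[
g\cos\psi+(g-cN)-(|\nabla w|-cw_t).
\]
Let $o$ be given by Proposition \ref{strong}, or arbitrary if $A$ is empty. At each $x\in\partial A$, apply Lemma \ref{cap} with $e=-\nu$, $\zeta=-W$ and $F(\theta)=f(\exp_xt\theta)$. This gives
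\begin{multline*}
(g-cN)-(|\nabla w|-cw_t)\\
\ge\frac{\tanh t}2\langle TW-T_0W,\nu\rangle-Ct^2g\cos\psi\,|W-\nu\tanh R|^2 .
\end{multline*}
We integrate over $\partial A$ and use \eqref{mink} and $\int_{\partial A}\langle W,\nu\rangle=-mU_\lambda$. The result is
\[
\mathcal L_0U\ge g\cos\psi\Big(P(A)-Ct^2\int_{\partial A}|W-\nu\tanh R|^2\Big).
\]
For the ball, \eqref{hess} and \eqref{mink} give $\mathcal L_0\bar U=g\cos\psi\;\omega(R)$.

Write $|A|=V(R')$ and $\eta=|V(R')-V(R)|$. Concavity of $I$ gives $|\omega(R')-\omega(R)|\le m\eta\coth R$. We also have
\[
\omega(R')\,|\tanh R'-\tanh R|\le m\eta .
\]
For $R'<R$ this holds because $\omega$ is increasing. For $R'>R$ it holds because $\tanh R/\tanh R'\ge V(R)/V(R')$. By Proposition \ref{strong}, the last integral is therefore at most $C(\delta(A)+\eta)$. For small $\rho_0$ we conclude that
\begin{equation}\label{L0}
\mathcal L_0(U-\bar U)\ge\tfrac12g\cos\psi\;\delta(A)-Cg\eta\coth S .
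\end{equation}
Note that $g\eta=V(t)|u_R|$, since $(U-\bar U)_\lambda=V(R)-|A|$.

It remains to change variables. Let $\tilde\phi(R,t)=\phi(\bar w(R,t),t)$. By the chain rule,
\begin{align*}
\mathcal L_0\phi={}&\kappa^2\tilde\phi_{RR}+2\kappa\tau\tilde\phi_{Rt}+\tau^2(\tilde\phi_{tt}-h(t)\tilde\phi_t)\\
&-(n-1)(\tanh t\,\tilde\phi_t-m\tilde\phi)+Q\tilde\phi_R/g,
\end{align*}
where
\[
Q=\kappa^2\bar w_{RR}+c\,\bar w_{Rt}+\tau^2(\bar w_{tt}-h(t)\bar w_t)-\frac{\tanh t}2\big((m-2)N-mT_0\big).
\]
By \eqref{darboux}, the first three terms of $Q$ add up to $-g_R+cN_R-\tau^2h(R)g$. Hence \eqref{model} gives
\[
Q/g=-\tau^2h(R)-(n-1)\tanh R=O(\coth S).
\]
Now substitute $\tilde\phi=V(t)u$ and use $V'=mV\coth t$ and $V''=hV'$. The terms of order zero cancel, and \eqref{L0} gives the claim.
\end{proof}

From now on $f=1_B$ with $|B|=V(S)$. The functions $w$, $U$ and $u$ are defined as before and are continuous.

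\begin{lemma}\label{visc}
If $\phi\in C^2$ and $u-\phi$ has a local maximum at $z_0=(R,t)\in\mathcal D$, then $\mathcal L\phi(z_0)\ge0$. If $u$ has a local maximum at $z_0$ and $\lambda=\bar w(R,t)$, then $\{w(\cdot,t)=\lambda\}$ is null and $\{w(\cdot,t)>\lambda\}$ is a ball up to a null set.
\end{lemma}

\begin{proof}
Choose $f_i\in C_c^\infty(M)$ with $0\le f_i\le1$ and $f_i\to1_B$ in $L^1$. Then $w_i\to w$ uniformly and $u_i\to u$ locally uniformly. So $u_i-\phi-|z-z_0|^4$ has local maximum points $z_i'\to z_0$. They become strict after we subtract $|z-z_i'|^4$.

Locally, $U_i$ is the supremum of $\int_E(w_i-\lambda)$ over the subsets $E$ of a compact set. Hence $u_i$ is locally semiconvex. By Jensen's lemma \cite[Lemma A.3]{CIL}, the local maximum points of small linear perturbations of a semiconvex function fill a set of positive measure near any strict local maximum. By the theorems of Sard and Fubini, Proposition \ref{pde} applies to $u_i$ at almost every point. It therefore applies at points $z_i\to z_0$ where
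\[
\nabla u_i(z_i)\to\nabla\phi(z_0),\qquad\nabla^2u_i(z_i)\le\nabla^2\phi(z_0)+o(1).
\]
Thus $\mathcal L\phi(z_0)\ge\limsup\mathcal Lu_i(z_i)\ge0$.

If $\phi=0$, the corresponding sets $A_i$ satisfy $\delta(A_i)\to0$. The convex function $U(\cdot,t)$ is touched from above at $\lambda$ by a smooth function. So it is differentiable there, which means that $\{w(\cdot,t)=\lambda\}$ is null. For large $i$ the sets $A_i$ lie in $\{w(\cdot,t)>\lambda/2\}$, which has finite volume. Hence they converge in $L^1$ to $\{w(\cdot,t)>\lambda\}$. This set is a ball, by the lower semicontinuity of the perimeter and Proposition \ref{iso}.
\end{proof}

\subsubsection{The barrier}
The operator $\mathcal L$ diffuses only in the direction $\xi$. As in Bony's work on degenerate elliptic operators \cite{Bo}, this makes it possible to use an integral curve of $\xi$ as a barrier.

\begin{proposition}\label{neg}
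If $z_*=(R_*,t_*)\in\mathcal D$ and $t_*<e^{-2\pi}\rho_0\tanh S$, then $u(z_*)\le0$.
\end{proposition}

\begin{proof}
Differentiating the formula for $c$, we find
\[
c_R=2(\coth2t-c\coth2R)>0,\qquad c_t=2(\coth2R-c\coth2t).
\]
Since $\kappa-c\tau=\kappa\cos\psi$ and $\tau-c\kappa=-\tau\cos\psi$, it follows that
\begin{equation}\label{turn}
\xi\psi=2\kappa\coth2t-2\tau\coth2R\ge\frac1{2t}\qquad\text{in }\mathcal D .
\end{equation}
Let $\Gamma$ be the maximal integral curve of $\xi$ through $z_*$. Along it, $R$ and $\psi$ increase and $|d\log t/d\psi|\le2$. So $e^{-2\pi}t_*\le t\le e^{2\pi}t_*$ on $\Gamma$, and $\Gamma$ is a graph over the $R$-axis which runs from the side $R=S-t$ to the side $R=S+t$. Let $\Omega$ be the part of $\mathcal D$ on or below $\Gamma$.

On the two sides we have $\lambda=V(t)$ and $\lambda=0$, respectively. Since $0\le w\le V(t)$ and $\int w=V(S)V(t)$, the function $u$ extends continuously by zero to both sides. The same facts give $U\le(V(t)-\lambda)V(S)$, while $\bar U\ge(V(t)-\lambda)V(S-t)$. So $\limsup u\le0$ at the corner $(S,0)$.

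Let $Z=-(R-S)^2$. Since $c_R>0$ and $c(S,t)=\coth2S\tanh t$, we have $c\,(R-S)\ge-t\coth2S\tanh t$. For small $\rho_0$,
\[
\mathcal LZ=-2\kappa^2-2mc\,(R-S)\coth t+2C_1|R-S|\coth S\le-\tfrac12 .
\]
Suppose that $u(z_*)>0$. For small $\varepsilon>0$, the function $u-\varepsilon Z$ attains its supremum over $\Omega$ at a point $z_0\in\Omega$. By Lemma \ref{visc}, $z_0$ is not an interior point. So $z_0\in\Gamma$.

Near $z_0$ choose a smooth function $\Theta$ which vanishes on $\Gamma$ and satisfies $\xi\Theta=0$ and $\Theta_t>0$. Then $\Omega$ is locally $\{\Theta\le0\}$, and $\nabla\Theta=|\nabla\Theta|(-\tau,\kappa)$. Differentiating $\xi\Theta=0$ along $\xi$ gives
\[
\kappa^2\Theta_{RR}+2\kappa\tau\Theta_{Rt}+\tau^2\Theta_{tt}=-\tfrac12|\nabla\Theta|\,\xi\psi .
\]
By \eqref{turn}, for small $\rho_0$,
\[
\mathcal L\Theta\le|\nabla\Theta|\Big(C_1\coth S-\frac1{4t}\Big)\le0 .
\]
Because $\xi\Theta=0$, we also have $\mathcal L(\Theta_+^3)=3\Theta_+^2\,\mathcal L\Theta\le0$. Put
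\[
\phi_K=\varepsilon Z+|z-z_0|^4+K\Theta_+^3 .
\]
As $K\to\infty$, the maximum points $z_K$ of $u-\phi_K$ on a small closed disc about $z_0$ converge to $z_0$. Lemma \ref{visc} gives $0\le\mathcal L\phi_K(z_K)\le-\varepsilon/2+o(1)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\rho=e^{-2\pi}\rho_0/3$. First let $k=1_{(0,t)}$ with $t\le\rho\tanh S$, so that $E_k(A,B)=\int_Aw$. If $R\le S-t$, then $\int_Aw\le V(R)V(t)=E_k(A^*,B^*)$. Otherwise $(R,t)\in\mathcal D$. With $\lambda=\bar w(R,t)$, Proposition \ref{neg} gives
\[
\int_Aw\le U(\lambda,t)+\lambda|A|\le\bar U(\lambda,t)+\lambda V(R)=E_k(A^*,B^*).
\]

Suppose that equality holds here. Then $\{w>\lambda\}\subset A\subset\{w\ge\lambda\}$ up to null sets, and $u$ has a local maximum at $(R,t)$. By Lemma \ref{visc}, $A$ is a ball. Since $t\le2\rho\tanh R$, we may exchange the roles of the two sets, so $B$ is a ball too. Then $w$ is radial about the center of $B$, and $A=\{w>\lambda\}$ has the same center.

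A general kernel agrees almost everywhere with $\int1_{(0,t)}\,d\varpi(t)$ for a positive measure $\varpi$ on $(0,\rho\tanh S]$. Integration in $t$ gives \eqref{riesz}. If $k$ is positive somewhere on $(S-R,\infty)$, then $\varpi$ charges that interval. Equality of finite energies then forces equality for some $t>S-R$, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{per}]
For $k=1_{(0,t)}$ the nonlocal perimeter equals $|A|V(t)-E_k(A,A)$. Apply Theorem \ref{main} with $B=A$ and integrate in $t$.
\end{proof}

\begin{remark}
The short range is needed at two stages. Lemma \ref{cap} and Proposition \ref{pde} require $t$ to be small, so that the isoperimetric deficit absorbs the error. Proposition \ref{neg} requires $t\coth S$ to be small, so that $\Gamma$ is a barrier. We have not tried to compute $\rho$.
\end{remark}

\end{document}
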